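# Level clustering and absence of level repulsion in the eight-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The level statistics of the transfer matrix of the zero-field eight-vertex model is studied rigorously for long rows. For a dense set of Boltzmann weights, located at elliptic roots of unity, we prove that the distinct eigenvalues form a vanishing fraction of the spectrum, even after the symmetry blocks have been separated. It follows that the Poisson law inferred from numerical diagonalization is false for topologically generic weights, in particular for generic symmetric transfer matrices: along a sequence of sizes the spacing distribution tends to a delta function. In an explicit open region of weights we also prove that, on average over the spectral parameter, the pair correlation is at least Poissonian and the spacings show no repulsion.

PACS numbers: 05.50.+q, 05.20.-y, 05.45.Mt

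---

Level statistics has served as a test of integrability since Berry and Tabor [1] argued that the levels of a generic integrable system behave as independent random numbers. Numerical work on quantum chains [2] found the Poisson spacing law $P(s)=e^{-s}$ when the Bethe ansatz applies, and the law of the Gaussian orthogonal ensemble (GOE) otherwise. Meyer, Anglès d'Auriac and Bruus [3] carried this test over to classical statistical mechanics by diagonalizing eight-vertex transfer matrices with rows of up to 16 sites. For integrable weights they conjectured that there is no level repulsion, and that the spacings are Poissonian apart from a tendency to clustering in some cases. Their examples of clustering were free-fermion points. Later numerical studies [4] supported this picture.

The analytical results closest to this conjecture concern roots of unity, where the six- and eight-vertex spectra contain degenerate multiplets [5]. Deguchi [6] constructed particular eigenspaces of exponentially large dimension, recent work has developed the six-vertex case [7], and a small peak at $s=0$ has been seen in the XXZ chain [8]. To our knowledge these works do not determine which share of the eight-vertex spectrum is degenerate. Level crossings and Poisson statistics have been related to commuting partners in special matrix families [9], but Yang–Baxter integrability alone does not exclude Wigner–Dyson statistics in selected sectors [10].

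In this letter we prove two theorems on the homogeneous interacting model. The first shows that clustering, far from being exceptional, destroys the Poisson law for topologically generic weights. Sarnak [11] found a similar failure for flat tori, and we borrow his category argument. The second shows that, in a large region of weights, the Poisson pair correlation survives as a lower bound.

We use the weights $a,b,c,d>0$ of Ref. [12] and take the row length $N$ even. With Pauli matrices $\tau^\mu$ for the horizontal arrow and $\sigma_j^\mu$ for the vertical ones ($\tau^0=\sigma^0=1$), the transfer matrix is

$$T=\mathrm{tr}_\tau(R_1\cdots R_N),\qquad R_j=\sum_{\mu=0}^3w_\mu\tau^\mu\sigma_j^\mu ,$$

where $(w_0,w_1,w_2,w_3)=\frac12(a+b,\,c+d,\,c-d,\,a-b)$. Transfer matrices commute when they have the same ratios of

$$J_1=ab+cd,\qquad J_2=ab-cd,\qquad J_3=\tfrac12(a^2+b^2-c^2-d^2)$$

[12]. Exchanging $a$ with $b$, or $c$ with $d$, transposes $T$. Hence $T$ is normal, and it is symmetric in the case $c=d$ studied in Ref. [3]. As levels we take the moduli $|\Lambda_\alpha|$ of its eigenvalues, which give the correlation lengths. For $c=d$, Theorem 1 below holds equally for the eigenvalues themselves.

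The levels are sorted into blocks, labelled by the momentum, by the arrow symmetries $U_\nu=\prod_j\sigma_j^\nu$ and, at momentum $0$ or $\pi$, by the reflection parity. Reflection transposes $T$, so all these operations commute with $TT^T$. The $D$ levels of a block are then unfolded, that is, mapped to numbers $\epsilon_\alpha$ by a nondecreasing function. We call the unfolding *continuous* if, for each $N$, this function is jointly continuous in the level and the weights. Gaussian broadening with any prescribed width is an example.

We write $F_N(s)$ for the fraction of consecutive spacings that are at most $s$. The Poisson law gives $1-e^{-s}$, and the GOE gives $O(s^2)$ at small $s$. Throughout, $\langle A\rangle=2^{-N}\mathrm{Tr}A$ and $\|A\|_2^2=\langle A^\dagger A\rangle$.

Suppose that the $|J_\nu|$ are distinct. By permuting the $J_\nu$ and changing signs in pairs we can arrange $J_1>J_2>|J_3|$. There are then unique $k,\gamma\in(0,1)$ such that

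$$J_1:J_2:J_3=1+k\,\mathrm{sn}^2 2K\gamma\;:\;1-k\,\mathrm{sn}^2 2K\gamma\;:\;\mathrm{cn}\,2K\gamma\ \mathrm{dn}\,2K\gamma ,\tag{1}$$

with Jacobi functions of modulus $k$ and quarter periods $K,K'$. Indeed, with $A=(J_1-J_2)/(J_1+J_2)$ and $B=2J_3/(J_1+J_2)$, one finds $k+1/k=(1+A^2-B^2)/A$ and $\mathrm{sn}^2 2K\gamma=A/k$, and $\mathrm{cn}\,2K\gamma$ has the sign of $B$. We call the weights *resonant* if $\gamma=2p/\ell$ with $\ell$ odd and $p$ prime to $\ell$.

**Theorem 1.** *Pool the spacings of all blocks.*

*(i) For resonant weights, the number of distinct levels, counted block by block, is $o(2^N)$. Thus $F_N(0)\to1$ for every unfolding.*

*(ii) Fix a continuous unfolding. Both among all zero-field weights and among those with $c=d$, there is a dense $G_\delta$ set of weights for which, along a subsequence of $N$, $F_N(s)\to1$ for every $s>0$. For these weights the spacing distribution converges neither to the Poisson law nor to the GOE law.*

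The proof uses a continuous family of conserved winding numbers. Their possible values on an eigenspace of $T$ lie in one fixed set, whereas on the whole space they fluctuate as distinct Gaussian variables. These two facts are compatible only if the set is large for most states.

We first reduce (i) to a standard form. It suffices to count the distinct pairs (eigenvalue of $T$, momentum), since the remaining labels multiply the count by at most 8. Permuting $w_1,w_2,w_3$ permutes the $J_\nu$ and conjugates $T$ by a global rotation. Replacing $R$ by $\tau^3\sigma^3R$ changes the signs of $J_1,J_2$ and turns $T$ into $U_3OTO$, where $O=\prod_{j\ \rm odd}\sigma_j^3$. Both operations permute the joint eigenspaces of the translation and the $U_\nu$, and change the eigenvalues in each at most by a sign. We may therefore assume (1) without rearrangement, at the price of allowing weights of either sign. They remain nonzero, because the $w_\mu^2$ are distinct.

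Let $\theta_0(x)=\Theta(2Kx)$ and $\theta_1(x)=H(2Kx)$ be Jacobi's theta functions, and set $\beta=K'/2K$ and $r=\theta_1/\theta_0$. We use the following standard properties:

- $\theta_\alpha(x+1)=(-1)^\alpha\theta_\alpha(x)$, and the shift $x\to x+i\beta$ exchanges $\theta_0$ and $\theta_1$ up to a common factor.
- $r(x)=r(x')$ exactly when $x'\equiv x$ or $x'\equiv1-x$ modulo $2$ and $2i\beta$.
- For some complex $u$, $\;a:b:c:d=r(u+\gamma):r(u):r(\gamma):r(u+\gamma)r(u)r(\gamma)$ [12].

Put $\phi=(\theta_0,\theta_1)^T$, and let $S(v,h)$ be the matrix with columns $\phi(h-v)$ and $-\phi(h+v)$. It is invertible unless $v$ or $h+\frac12$ lies in the lattice $\mathbb Z+i\beta\mathbb Z$. Baxter's vertex–face correspondence [13], in the form given in Eqs. (4.6) and (4.7) of Ref. [6], states that

$$R\,S_\tau(u+v,h)\,S_\sigma(v,h+\gamma\tau^3)=S_\sigma(v,h)\,S_\tau(u+v,h+\gamma\sigma^3)\,W(u,h).\tag{2}$$

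The subscripts indicate the space on which $S$ acts. The matrix $W$ commutes with $\tau^3+\sigma^3$, has period 1 in $h$, is finite when $h+\frac12$ is off the lattice, and *does not depend on $v$*.

For integer heights $l$ we choose

$$h_l=\gamma l+\tfrac12(1+i\beta),\qquad v=\tfrac12(1+i\beta)-iy,\qquad 0<y<\beta .$$

We discard the finitely many $y$ for which $u+v$ or $u+v+\gamma$ is a lattice point. Let $\psi_{l,l+1},\psi_{l,l-1}$ be the columns of $S(v,h_l)$, and $\bar\psi_{l,l+1},\bar\psi_{l,l-1}$ the rows of its inverse. Define $\chi$ and $\bar\chi$ in the same way from $S(u+v,h_l)$. All of them have period $\ell$ in the heights.

With this choice $\psi_{l,l+1}=\phi(\gamma l+iy)$ and $\psi_{l,l-1}=-\phi(\gamma l-iy+1+i\beta)$. These two vectors are orthogonal, since $\phi(\bar x+1+i\beta)$ is proportional to $(-\overline{\theta_1(x)},\overline{\theta_0(x)})^T$. Therefore

$$\psi_{l,l\pm1}\bar\psi_{l,l\pm1}=\Pi_l^\pm(y)=\tfrac12\left(1\pm\mathbf e_l(y)\cdot\boldsymbol\sigma\right)$$

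are complementary orthogonal projectors. By the second property above, the unit vectors satisfy

$$\mathbf e_l(y)=\mathbf e_{l'}(y')\quad\text{only if}\quad y=y'\ \text{ and }\ l\equiv l'\pmod\ell .\tag{3}$$

In components, (2) is the first of the relations

$$R\,(\chi_{n,l}\otimes\psi_{l,l'})=\sum_{n'}W(n,l,l',n')\,\chi_{n',l'}\otimes\psi_{n,n'},$$

$$(\bar\chi_{n',l'}\otimes\bar\psi_{n,n'})\,R=\sum_{l}W(n,l,l',n')\,\bar\chi_{n,l}\otimes\bar\psi_{l,l'} .$$

The second follows by passing to dual bases at fixed $n$.

Let $\mathcal P$ be the vector space spanned by the paths $(l_0,\dots,l_N)$ with steps $\pm1$ whose *winding* $m=l_N-l_0$ is a multiple of $\ell$. Paths that differ by a common shift by $\ell$ are identified. Numbering the sites in the order in which the $R_j$ act, define

$$\Psi|l\rangle=\bigotimes_j\psi_{l_{j-1},l_j},\qquad \langle l|\bar\Psi=\bigotimes_j\bar\psi_{l_{j-1},l_j}.$$

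Let $\mathcal W$ be the face transfer matrix on $\mathcal P$. It connects paths $l$ and $n$ of equal winding with $|n_j-l_j|=1$, with the weight $\prod_jW(n_{j-1},l_{j-1},l_j,n_j)$. Then

$$T\Psi=\Psi\mathcal W,\qquad \bar\Psi T=\mathcal W\bar\Psi .\tag{4}$$

To obtain the first identity, iterate the first local relation and take the horizontal trace in the basis $\chi_{l_0\mp1,l_0}$. These vectors are the columns of the invertible matrix $S(u+v+\gamma,h_{l_0})$. By periodicity the outgoing vector $\chi_{n_N,l_N}$ equals $\chi_{n_N-m,l_0}$, so the trace imposes $n_N-n_0=m$. The second identity follows in the same way from the second relation and the basis $\bar\chi_{n_N,n_N\pm1}$. The maps $\Psi$ and $\bar\Psi$ also intertwine the translation with the cyclic shift of paths. They depend on $y$, but $\mathcal W$ does not.

Let $Q_m$ project $\mathcal P$ onto winding $m$, and put $P_m(y)=\Psi Q_m\bar\Psi$. By (4), $P_m(y)$ commutes with $T$ and with the translation. Its generating function is

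$$G(y,\omega)=\sum_me^{i\omega m}P_m(y)=\sum_{\rm paths}e^{i\omega m}\bigotimes_j\Pi_{l_{j-1}}^{\,l_j-l_{j-1}}(y).$$

Paths with the same $l_0$ give mutually orthogonal projectors. For real $\omega$ the operator norm of $G$ is thus at most $\ell$, and $G(y,\omega)^\dagger=G(y,-\omega)$.

**Lemma 1.** *There is a positive semidefinite kernel $C$, with $C(y,y)=1$ and $C(y,y')<1$ for $y\ne y'$, such that for all $y_1,\dots,y_n$ and real $\omega_1,\dots,\omega_n$*

$$\Big\langle\prod_{j=1}^nG\big(y_j,\omega_j/\sqrt N\big)\Big\rangle\longrightarrow\exp\Big(-\tfrac12\sum_{j,j'}C(y_j,y_{j'})\,\omega_j\omega_{j'}\Big).$$

*Proof.* We use the spectral method for Markov chains [14]. For every $N$, even or odd, $\langle\prod_jG(y_j,\omega_j)\rangle=\mathrm{Tr}\,M(\omega)^N$. Here $M(\omega)$ is the matrix on $(\mathbb Z/\ell)^n$ that gives the move $(l_j)\to(l_j+\varepsilon_j)$, $\varepsilon_j=\pm1$, the weight

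$$e^{i\sum_j\varepsilon_j\omega_j}\ \tfrac12\,\mathrm{tr}\prod_j\Pi_{l_j}^{\varepsilon_j}(y_j).$$

For $n=1$, $M(0)$ is the simple random walk on a cycle of odd length. Hence $\langle G(y,0)\rangle$ and $2^{-N}\dim\mathcal P$, which both equal $\mathrm{Tr}\,M(0)^N$, tend to 1 exponentially fast.

For $n=2$, $M(0)$ is a stochastic matrix with transition probabilities

$$\tfrac14(1+\varepsilon_1\varepsilon_2\,g),\qquad g=\mathbf e_{l_1}(y_1)\cdot\mathbf e_{l_2}(y_2).$$

Let $y_1=y_2=y$. The diagonal $l_1=l_2$ is then a closed, irreducible and aperiodic class. Off the diagonal $g<1$ by (3), so $l_1-l_2$ can increase by 2. As $\ell$ is odd, the diagonal can be reached from every state. Thus $\langle G(y,0)^2\rangle$ also tends to 1 exponentially fast, and

$$\|G(y,0)-1\|_2=O(\rho^N)\quad\text{for some }\rho<1.\tag{5}$$

For arbitrary $n$ and $y_j$, (5) and the operator norm bound give $\mathrm{Tr}\,M(0)^N=1+O(\rho^N)$. The poles of $\sum_Nz^N\mathrm{Tr}\,M(0)^N$ are the inverse nonzero eigenvalues, and their residues give the multiplicities. It follows that 1 is an algebraically simple eigenvalue of $M(0)$, and that all others have modulus at most $\rho$. For small $\omega$ we therefore have $\mathrm{Tr}\,M(\omega)^N=\mu(\omega)^N+O(\rho_1^N)$, with $\rho_1<1$ and $\mu$ analytic.

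If $\omega_j=0$, then (5) allows the $j$th factor to be deleted without changing $\mu$. The expansion of $\mu$ to second order is thus fixed by the case $n=2$. In that case the row sums of $M(\omega)$ are $\cos\omega_1\cos\omega_2-g\sin\omega_1\sin\omega_2$, which contain no first-order term. Averaging them over the stationary law of $M(0)$ gives

$$\mu=1-\tfrac12\left(\omega_1^2+\omega_2^2+2C(y_1,y_2)\,\omega_1\omega_2\right)+O(|\omega|^3),$$

where $C(y_1,y_2)$ is the stationary mean of $g$. This mean equals 1 for $y_1=y_2$, and it is less than 1 otherwise, by (3). The stated limit follows. It is bounded by $\ell^n$ for all real $\omega$, so $C$ is positive semidefinite. ∎

To finish the proof of (i), fix an integer $q$ and distinct $y_1,\dots,y_q$. Consider the operator Vandermonde determinant

$$V=\sum_{\pi\in S_q}\mathrm{sgn}(\pi)\;G\Big(y_1,\frac{\pi(1)}{\sqrt N}\Big)\cdots G\Big(y_q,\frac{\pi(q)}{\sqrt N}\Big).$$

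Its operator norm is bounded uniformly in $N$. By Lemma 1, the moments of $V^\dagger V$ converge to those of the bounded variable $\prod_{j<j'}|e^{iX_j}-e^{iX_{j'}}|^2$, where $X$ is a centered Gaussian vector with covariance $C$. This variable is almost surely positive, because each $X_j-X_{j'}$ has positive variance. The limiting spectral law of $V^\dagger V$ thus has no atom at zero, and

$$\dim\ker V=o(2^N).\tag{6}$$

Now let $f$ be a joint eigenvector of $T$ and the translation. Let $\Sigma$ be the set of windings $m$ for which the same pair of eigenvalues occurs for $\mathcal W$ and the cyclic shift on $Q_m\mathcal P$. This set does not depend on $y$. By (4), each $P_m(y)$ preserves the joint eigenspace of $f$, and annihilates it if $m\notin\Sigma$. Hence

$$Vf=\sum_{m_1,\dots,m_q\in\Sigma}\det\big(e^{ij'm_j/\sqrt N}\big)_{j,j'=1}^q\;P_{m_1}(y_1)\cdots P_{m_q}(y_q)\,f .$$

If $|\Sigma|<q$, every determinant has two equal rows, and $Vf=0$. By (6) there are only $o(2^N)$ distinct pairs of this kind. Every other pair accounts for at least $q$ dimensions of $\mathcal P$, so there are at most $(1+o(1))2^N/q$ of those. Since $q$ is arbitrary, (i) is proved.

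For (ii), note that the $J_\nu$ are independent linear functions of $w_0^2,w_1^2,w_3^2$ at fixed $w_2$. A small change of $\gamma$ can therefore be realized by a small change of the weights that keeps $c-d$ fixed. So the resonant weights are dense in both families. Let $\mathcal O_j$ be the set of weights for which, at some even $N\ge j$, a fraction greater than $1-1/j$ of the spacings is smaller than $1/j$. It is open by continuity, and it contains the resonant weights by (i). By Baire's theorem $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ set, and it has the stated property. This proves Theorem 1.

The mechanism requires paths that wind around a cycle of length $\ell$, so it is absent for $N<\ell$. There is thus no conflict with the Poissonian histograms obtained for short rows [3].

We now turn to weights that are typical in the sense of measure. Here we use the pair correlation and the number variance of a block,

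$$\mathcal R_N(f)=\frac1D\sum_{\alpha\ne\alpha'}f(\epsilon_\alpha-\epsilon_{\alpha'}),\qquad \Sigma_N^2(L)=\frac1D\int_{-L}^D\big(n(x)-L\big)^2dx,$$

where $n(x)$ counts the unfolded levels in $[x,x+L]$. Their Poisson values are $\int f$ and $L$.

Transposing $T$ if necessary, let $a\ge b$ and $c\ge d$. We assume that at least two of the $J_\nu$ are nonzero and that

$$|J_1J_2|+|J_2J_3|+|J_3J_1|<(a^2-d^2)(c^2-b^2).\tag{7}$$

This inequality holds in particular whenever $a>b$, $c>d$ and $J_2J_3\le0$. Indeed, for $J_2\ge0\ge J_3$ the right side exceeds the left by $(a-b)[ab(a-b)+ac^2-bd^2]$, and the opposite case follows by exchanging $(a,b)$ with $(c,d)$. Up to normalization, weights satisfying (7) lie on the commuting line

$$R(t)=\mathsf P\exp\Big(\sum_{\nu=1}^3K_\nu\tau^\nu\sigma^\nu\Big),\qquad \sinh2K_\nu=tJ_\nu,\qquad 0<t<t_* .$$

Here $\mathsf P$ exchanges the two arrows and $t_*^{-2}$ is the left side of (7). The original weights correspond to $t^{-2}$ equal to the right side.

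**Theorem 2.** *Take any sequence of blocks with $N\to\infty$, and put $E_\alpha(t)=\log|\Lambda_\alpha(t)|$. The distribution of $E_\alpha(t)/\sqrt N$ tends to a centered Gaussian of variance $\varsigma(t)^2>0$. Unfold by $\epsilon_\alpha=D\,\Phi\big(E_\alpha/\varsigma\sqrt N\big)$, where $\Phi$ is the standard normal distribution function. Let a bar denote the average over any compact interval of $t$ in $(0,t_*)$. Then*

$$\liminf_N\overline{\mathcal R_N(f)}\ge\int f,\qquad \liminf_N\overline{\Sigma_N^2(L)}\ge L,\qquad \liminf_N\overline{F_N(s)}\ge\frac s{20},$$

*for continuous $f\ge0$ of compact support, $L>0$ and $0<s\le1$. For almost every $t$, the spacing distribution does not converge to the GOE law.*

The matrices $T(t)$ have common eigenvectors, so each level is a curve in $t$. We show that these curves are locally almost straight and have different slopes. Put $\xi_\alpha=E_\alpha/\varsigma\sqrt N$.

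**Lemma 2.** *At each $t_0\in(0,t_*)$, the distribution of $(\xi_\alpha,\xi_\alpha')$ in the block tends to that of $(\xi,\kappa\zeta)$, where $\xi,\zeta$ are independent standard normal variables and $\kappa>0$. For fixed $\eta>0$, the fraction of levels with $\sup_{[t_0,t_0+\Delta]}|\xi'_\alpha-\xi'_\alpha(t_0)|>\eta$ has upper limit $O(\Delta^2)$ as $N\to\infty$.*

*Proof.* We use the inversion method that produces quasilocal charges [15]. Write

$$R\tau^\nu R^{-1}=\sum_\mu\tau^\mu A^{\mu\nu},\qquad R'\tau^\nu R^{-1}=\sum_\mu\tau^\mu\dot A^{\mu\nu}.$$

Each entry is a multiple of $\sigma^\mu\sigma^\nu$. With $S_\nu=\sinh2K_\nu$ and $C_\nu=\cosh2K_\nu$, direct multiplication gives $A^{\mu0}=\delta_{\mu0}$, $\dot A^{00}=0$, $\dot A^{\nu0}=K_\nu'\sigma^\nu$ for $\nu\neq0$, and

$$A^{01}=C_2C_3\sigma^1,\quad A^{11}=-S_2S_3,\quad A^{21}=-iS_2C_3\sigma^3,\quad A^{31}=iC_2S_3\sigma^2,$$

together with their cyclic permutations. Since $R(t)^{-1}=R(-t)$ and $\sum_\mu\tau^\mu X\tau^\mu=2\,\mathrm{tr}_\tau X$, we obtain

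$$T(t)T(-t)^T=\sum_\mu(A_1\cdots A_N)^{\mu\mu}=:1+Y,$$

$$T'(t)T(-t)^T=\sum_{j,\mu}(A_1\cdots\dot A_j\cdots A_N)^{\mu\mu}=:Z .$$

Expand both sums in cyclic sequences of indices. Because $A^{\mu0}=\delta_{\mu0}$, the sequences contributing to $Y$ contain no zero. Those contributing to $Z$ either contain no zero, or have a single run of $n$ nonzero indices ending at the site $j$. Such a run gives a Pauli string on $n+1$ consecutive sites, nontrivial at both ends, with a coefficient independent of $N$. The string determines the run.

The squared moduli of the coefficients are summed by powers of the $3\times3$ matrix $\mathcal M_{\mu\nu}=|A^{\mu\nu}|^2$, $\mu,\nu\ne0$. Put $e=|S_1S_2|+|S_2S_3|+|S_3S_1|=t^2/t_*^2<1$. Then

$$|S_1|\sum_\mu\frac{\mathcal M_{\mu1}}{|S_\mu|}=e-|S_2S_3|(1-e)\le e,$$

and likewise for the other columns. The spectral radius of $\mathcal M$ is therefore at most $e$; by continuity this also holds when some $S_\nu$ vanishes.

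Fix $t_1\in(t_0,t_*)$. The spectral radius stays below 1 in a complex neighborhood of $[0,t_1]$. By Cauchy's estimate there is a $\rho<1$ for which two bounds hold uniformly on $[0,t_1]$, also after differentiating in $t$. The coefficients of the runs of length $n$ have Euclidean norm $O(\rho^n)$. The sequences without zeros contribute $O(N\rho^N)$ in the norm $\|\cdot\|_2$.

All these operators are normal and commute, and their eigenvalues satisfy $\Lambda'_\alpha/\Lambda_\alpha=Z_\alpha/(1+Y_\alpha)$. We bound the supremum of an eigenvalue by its initial modulus plus the integral of the modulus of its derivative. Chebyshev's inequality then gives $\sup|Y_\alpha|\le\rho^{N/2}$ and $\sup|Z_\alpha|\le\rho^{-N/4}$ on $[0,t_1]$, outside an exponentially small fraction of the eigenvectors. Since $T(0)$ is a translation, $E_\alpha(0)=0$. For the remaining eigenvectors, $E_\alpha$ and $E_\alpha'$ are therefore uniformly and exponentially close to the eigenvalues of $\mathcal H$ and $\mathcal H'$, where

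$$\mathcal H(t)=\tfrac12\int_0^t(Z+Z^T)\,dt'.$$

This operator is Hermitian and preserves the blocks.

The projector on a block is an average, with unimodular coefficients, of at most $8N$ symmetry operators. Let $\Gamma\ne1$ be one of them, and let $X$ be a Pauli string that leaves some site untouched. If $\Gamma$ is one of the $U_\nu$, then $\mathrm{Tr}\,\Gamma X=0$. Otherwise $\Gamma$ permutes the sites with at most $N/2+1$ cycles, and $|\mathrm{Tr}\,\Gamma X|\le2^{N/2+1}$. It follows that $D\ge2^N/9N$ for large $N$, so the exceptional eigenvectors are negligible in each block. It also follows that the block average of $X$ is $\langle X\rangle+O(N2^{-N/2})$.

Discard from $\mathcal H,\mathcal H',\mathcal H''$ the terms longer than $\sqrt N$. The error is $e^{-\Omega(\sqrt N)}$ in mean square, also within the block. A product of a bounded number of the remaining operators is a combination of strings $X$ as above, with coefficients of total modulus $e^{O(\sqrt N)}$. Its block average thus equals its normalized trace up to an exponentially small error.

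In particular, $\mathcal H$, $\mathcal H'$ and $\mathcal H''$ have block mean square $O(N)$, uniformly in $t$. The Cauchy–Schwarz and Chebyshev inequalities then give the second assertion of the lemma, once $\varsigma$ is known to be smooth and positive.

A further truncation at a fixed length $n$ changes any real combination of $\mathcal H/\sqrt N$ and $\mathcal H'/\sqrt N$ by $O(\rho^n)$ in block root mean square. By the Hoffman–Wielandt inequality, this bounds the displacement of its eigenvalues. At fixed range the moments tend to Gaussian moments, as in Ref. [16]: a product of local terms is traceless if one term overlaps no other, and clusters of three or more terms are of lower order than pairs. Hence $(E_\alpha,E'_\alpha)/\sqrt N$ is asymptotically Gaussian. Its covariance is the Gram matrix of the coefficient sequences of $\mathcal H$ and $\mathcal H'$, which depends smoothly on $t$.

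This Gram matrix is nonsingular. Suppose, after relabelling, that $J_1J_2\ne0$. In $Z$ the string $\sigma^1\sigma^1$ has the coefficient $g_1=J_1C_2C_3/2C_1$, which has constant sign. The string $\sigma^1\sigma^3\sigma^3\sigma^1$ has the coefficient $g_1g_2$, where $g_2=S_1S_2C_3^2$ is real and strictly monotone for $t>0$. The corresponding minor of the two sequences is

$$g_1(t)\int_0^tg_1(t')\,[g_2(t)-g_2(t')]\,dt'\ne0 .$$

Thus $\varsigma>0$ and $\kappa>0$. Finally $\varsigma\varsigma'$ is the off-diagonal entry of the Gram matrix, so the limits of $\xi_\alpha$ and $\xi_\alpha'$ are uncorrelated. ∎

The bound on the pair correlation now follows by counting crossings, in the spirit of Davidson's theorem on stationary line processes [17]. We work on a short interval $[t_0,t_0+\Delta]$ and take the limits $N\to\infty$, $\Delta\to0$ and $\eta\to0$, in this order. Put $x_\alpha=\Phi(\xi_\alpha)$, $v_\alpha=x_\alpha'(t_0)$ and $\zeta_\alpha=\xi_\alpha'(t_0)/\kappa$. At each time the $x_\alpha$ are asymptotically uniform on $[0,1]$.

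Call a level *regular* if $\Lambda_\alpha\neq0$ and $|x_\alpha'-v_\alpha|\le\eta$ throughout the interval. We have

$$|x_\alpha'-v_\alpha|\le\sup|\xi'_\alpha-\xi'_\alpha(t_0)|+\Delta\sup|\xi'_\alpha|^2 .$$

By Lemma 2 and the Gaussian tail of $\zeta$, the irregular levels form a fraction $O(\Delta^2)$.

For regular levels $\alpha,\alpha'$ put $w=v_\alpha-v_{\alpha'}$. We say that $\alpha$ *overtakes* $\alpha'$ if

$$0<x_{\alpha'}(t_0)-x_\alpha(t_0)<(w-2\eta)\Delta .$$

The two curves then cross, with relative speed at most $w+2\eta$. Let $\varphi\ge0$ be a bounded lower semicontinuous function of the values of $\xi$ and $\zeta$ for the two levels. Lemma 2 and Fatou's lemma give

$$\liminf_{\Delta\to0}\ \liminf_{N\to\infty}\ \frac1{D^2\Delta}\sum_{\alpha\ {\rm overtakes}\ \alpha'}\varphi\ \ge\ \mathbb E\big[(w-2\eta)_+\,\varphi\big].\tag{8}$$

On the right both levels have the same $\xi$, and $w=\kappa\Phi'(\xi)(\zeta-\tilde\zeta)$, where $\xi,\zeta,\tilde\zeta$ are independent standard normal variables. The irregular levels cost only $O(\Delta)$ in (8).

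For all but $o(D^2)$ of the overtaking pairs, $D(x_\alpha-x_{\alpha'})$ sweeps the whole support of $f$ and its mirror image. Each of the two orderings of such a pair contributes at least $\int f/[D^2(w+2\eta)]$ to $\int\mathcal R_N(f)\,dt$. All other terms are nonnegative. By (8), the average of $\mathcal R_N(f)$ over the short interval is asymptotically at least

$$2\,\mathbb E\left[\frac{(w-2\eta)_+}{w+2\eta}\right]\int f\ \longrightarrow\ \int f\qquad(\eta\to0).$$

The lower limit of an integral is superadditive over disjoint intervals. The Vitali covering theorem therefore extends the bound to every compact interval. For $f(x)=(L-|x|)_+$, expanding the square gives $\Sigma_N^2(L)=L+\mathcal R_N(f)-L^2+L^3/D$, which proves the bound on the number variance.

The spacings need a separate argument, since many crossings could occur simultaneously. Keep only the regular levels with $|\zeta_\alpha|<2$ and $|v_\alpha|>\eta$, and let $r_\alpha(t)$ be their ranks among themselves. Each moves in a fixed direction, with speed at most $v_*=2\kappa\Phi'(0)+\eta$.

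The total change of $\sum_\alpha\mathrm{sgn}(v_\alpha)\,r_\alpha$ is at least twice the number of overtakings between levels that move in opposite directions. We apply (8), with $\mathbb E\,\Phi'(\xi)=1/(2\sqrt\pi)$. In the stated order of limits this gives

$$\frac1{D^2\Delta}\sum_\alpha|r_\alpha(t_0+\Delta)-r_\alpha(t_0)|\ \ge\ \frac{\kappa c_0}{\sqrt\pi}-o(1),\tag{9}$$

where $c_0=[2\Phi(2)-1]\,[\Phi'(0)-\Phi'(2)]>0.329$.

For an upper bound we smooth the ranks as in Ref. [18]. Put $\delta=s/2D$. Let $\hat r(t)$ be the point nearest to $x(t)/\delta$ in the convex hull of all permutations of the ranks. It is a Lipschitz function of $t$.

The faces of this polytope correspond to ordered partitions of the levels into groups, and each group is assigned an interval of consecutive ranks. The normal cone of a face consists of the vectors that are constant on each group and nondecreasing from group to group. On the relative interior of a face we therefore have

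$$\hat r_\alpha=\bar r+(x_\alpha-\bar x)/\delta ,$$

where $\bar r$ and $\bar x$ are the means over the group of $\alpha$. The groups consist of consecutive levels. A group of $n$ levels has diameter at most $(n-1)\delta$, and within it $|\hat r_\alpha-r_\alpha|\le n-1$.

At the two ends of the interval, asymptotic uniformity gives $n\le ns/2+o(D)$ for every group. Hence $\hat r_\alpha-r_\alpha=o(D)$ there, uniformly in $\alpha$.

At almost every $t$, the derivative of $\hat r$ is that of the affine formula for the current face. An isolated level thus has $\hat r_\alpha'=0$. A group of $n\ge2$ levels contributes at most $nv_*/\delta$ to $\sum_\alpha|\hat r'_\alpha|$, and by the bound on its diameter it contains at least $n/2$ gaps of length at most $2\delta$. Restoring the discarded levels cannot reduce the number of such gaps. Therefore

$$\sum_\alpha|r_\alpha(t_0+\Delta)-r_\alpha(t_0)|\le\frac{4v_*D^2}s\int_{t_0}^{t_0+\Delta}F_N(s)\,dt+o(D^2).$$

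Comparison with (9) shows that the average of $F_N(s)$ is asymptotically at least $\sqrt2\,c_0s/8>s/20$. The Vitali argument again extends this to every interval. Since $F_N\le1$, Fatou's lemma gives $\limsup_NF_N(s)\ge s/20$ for almost every $t$ and all rational $s\le1$. This is incompatible with the GOE behavior $O(s^2)$, and Theorem 2 is proved.

To summarize, the transfer matrix of the zero-field eight-vertex model does not have Poissonian spacings for all interacting weights, nor even for topologically generic ones. At a dense set of weights almost all spacings vanish, and this includes symmetric matrices arbitrarily close to the integrable example of Ref. [3]. In the region (7) the conjectured absence of repulsion holds, and the averaged pair correlation can deviate from the Poisson value only toward attraction. Resonance is constant along each commuting line, so Theorem 1 rules out a matching upper bound valid throughout that region.

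Some questions remain open. Theorem 1 gives no rate of convergence, and it does not exclude the Poisson law for Lebesgue-almost all weights. Theorem 2 does not cover the plane $c=d$, the rigidity $\Delta_3$, or unfolding over a fixed number of neighboring levels. We have proved nothing about the GOE statistics conjectured in a field.

---

[1] M. V. Berry and M. Tabor, Proc. R. Soc. London A **356**, 375 (1977).

[2] D. Poilblanc, T. Ziman, J. Bellissard, F. Mila, and G. Montambaux, Europhys. Lett. **22**, 537 (1993); T. C. Hsu and J.-C. Anglès d'Auriac, Phys. Rev. B **47**, 14291 (1993).

[3] H. Meyer, J.-C. Anglès d'Auriac, and H. Bruus, arXiv:cond-mat/9604042.

[4] H. Meyer, J.-C. Anglès d'Auriac, and J.-M. Maillard, arXiv:cond-mat/9609157; H. Meyer and J.-C. Anglès d'Auriac, arXiv:cond-mat/9612178.

[5] T. Deguchi, K. Fabricius, and B. M. McCoy, J. Stat. Phys. **102**, 701 (2001); K. Fabricius and B. M. McCoy, arXiv:cond-mat/0606190.

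[6] T. Deguchi, arXiv:cond-mat/0109078. In the notation of that paper, $\gamma=-2\eta$, $h=\lambda-\frac12$ and $i\beta=\tau$.

[7] Y. Hu, F. Gerken, and T. Posske, arXiv:2602.15098; E. Vernier, Y. Miao, and M. Yamazaki, arXiv:2606.25660.

[8] K. Kudo and T. Deguchi, arXiv:cond-mat/0409761.

[9] H. K. Owusu, K. Wagh, and E. A. Yuzbashyan, arXiv:0807.0259; J. A. Scaramazza, B. S. Shastry, and E. A. Yuzbashyan, Phys. Rev. E **94**, 032106 (2016).

[10] B. Pozsgay, arXiv:2611.26263.

[11] P. Sarnak, *Values at integers of binary quadratic forms*, CMS Conf. Proc. **21**, 181 (1997).

[12] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, London, 1982), Chap. 10.

[13] R. J. Baxter, Ann. Phys. (N.Y.) **76**, 25 (1973); G. Felder and A. Varchenko, Nucl. Phys. B **480**, 485 (1996).

[14] S. V. Nagaev, Theory Probab. Appl. **2**, 378 (1957).

[15] E. Ilievski, M. Medenjak, and T. Prosen, Phys. Rev. Lett. **115**, 120601 (2015). For the triangular structure in the eight-vertex case, see K. Fukai and K. Yamada, arXiv:2601.09245.

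[16] J. P. Keating, N. Linden, and H. J. Wells, Commun. Math. Phys. **338**, 81 (2015).

[17] R. Davidson, in *Stochastic Geometry*, edited by E. F. Harding and D. G. Kendall (Wiley, London, 1974).

[18] M. Blondel, O. Teboul, Q. Berthet, and J. Djolonga, *Fast differentiable sorting and ranking*, Proc. 37th International Conference on Machine Learning (2020).
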